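\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Ct}{\mathrm{C}_2}
\newcommand{\cyc}{\mathrm{cyc}_{\R}}
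\newcommand{\cycb}{\overline{\mathrm{cyc}}_{\R}}
\newcommand{\ReR}{\mathrm{Re}_{\R}}
\newcommand{\Bet}{\mathrm{B}_{\et}}
\newcommand{\acts}{\looparrowright}

\begin{document}

\title[The range of the equivariant real cycle class isomorphism]{An optimal range for the\\ equivariant real cycle class isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give an optimal range in which the equivariant real cycle class map of Mantovani, Matszangosz and Wendt is bijective. If a real linear algebraic group $G$ with a faithful representation of dimension $d$ acts on a smooth variety $X$, then $\HH^p_G(X,\bI^q(\sL))$ is the singular cohomology of the real points of the quotient stack as soon as $q>p+\dim X+d$. For classifying spaces, this proves a conjecture of these authors. We obtain smaller bounds for faithful actions, for orbifolds and for finite groups, and we bound the exponents of kernel and cokernel outside the range. The proof combines a vanishing line for equivariant cohomology with coefficients in cycle modules with a topological construction of classes having prescribed real parts.
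\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Signatures of quadratic forms connect the ${\bf I}$-cohomology of a smooth real variety $Y$ with the topology of $Y(\R)$. By a theorem of Jacobson \cite{jacobson}, extended to twisted coefficients in \cite{4real}, the resulting real cycle class map $\HH^p(Y,\bI^q(\sL))\to\HH^p(Y(\R),\Z(\sL))$ is bijective for $q>\dim Y$. For a smooth variety with action $G\acts X$ and an equivariant line bundle $\sL$, Mantovani, Matszangosz and Wendt \cite{MMW} constructed equivariant versions of this map and of its reduction modulo $2$:
\begin{align*}
  \cyc&\colon \HH^p_G(X,\bI^q(\sL))\to \HH^p(\ReR[G\backslash X],\Z(\sL)),\\
  \cycb&\colon \HH^p_G(X,{\bf K}^{\rm M}_q/2)\to \HH^p(\ReR[G\backslash X],\F_2).
\end{align*}
Their main theorem \cite[Theorem~1.1]{MMW} states that $\cyc$ is bijective for $q\gg0$, and bijective for all $q$ once $2$ is inverted.

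The threshold for $q$ obtained there is the dimension of a scheme which approximates the stack $[G\backslash X]$ in degree $p$. For a subgroup $G\subset{\rm GL}_d$ acting on a point, the usual approximations give $q>d(p+d+1)-\dim G$. It is conjectured in \cite[Remark~9.6]{MMW} that $q>p+d$ is enough. The purpose of this paper is to prove this conjecture, to extend it to quotient stacks, and to show that it is best possible.

\subsection{The range of the real cycle class isomorphism}

Our main result is the following, cf.~Section~\ref{sec:range}. Conventions on varieties and actions are fixed in Section~\ref{sec:prelims}.

\begin{theorem}
  \label{thm:main}
  Let $G$ be a linear algebraic group over $\R$, let $G\acts X$ be a smooth equidimensional variety with action, and let $\sL$ be an equivariant line bundle. Let $n$ be one of the following numbers:
  \begin{enumerate}[label=(\alph*)]
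  \item $n=\dim X+d$, where $d$ is the dimension of a faithful real representation of $G$, or of any closed subgroup of finite odd index in $G$;
  \item $n=\dim X$, if $X$ is geometrically connected and the action is faithful;
  \item $n=\dim X-\dim G$, if the action is proper and generically free.
  \end{enumerate}
  Then the following statements hold for all $p,q\geq0$.
  \begin{enumerate}[label=\roman*)]
  \item The map $\cyc$ is an isomorphism for $q>p+n$.
  \item The map $\cycb$ is an isomorphism for $q>p+n$, and it is surjective for $q=p+n$.
  \item For $q\leq p+n$, the kernel and the cokernel of $\cyc$ are killed by $2^{p+n+1-q}$.
  \end{enumerate}
\end{theorem}

The conjecture is part i) in case (a), with $X$ a point. For a constant finite group, case (a) applies with $d$ the essential $2$-dimension of $G$ over $\R$, cf.~Example~\ref{ex:finite}. Case (c) covers smooth separated quotient orbifolds, with $n$ the dimension of the orbifold.

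The ranges in i) and ii) cannot be enlarged in any cohomological degree, cf.~Section~\ref{sec:optimality}.

\begin{theorem}
  \label{thm:sharp}
  Let $p\geq0$ and $d\geq2$, and let $X$ be a point. Both of the following groups have a faithful real representation of dimension $d$.
  \begin{enumerate}[label=\roman*)]
  \item For $G={\rm R}_{\C/\R}\mu_2\times\mu_2^{d-2}$, a suitable $\sL$ and $q=p+d$, neither $\cyc$ nor $\cycb$ is injective.
  \item For $G=\mu_2^d$, a suitable $\sL$ and $q=p+d-1$, neither $\cyc$ nor $\cycb$ is surjective.
  \end{enumerate}
\end{theorem}

Replacing the point by the representation shows that cases (b) and (c) are optimal as well. Part iii) of Theorem~\ref{thm:main} makes the comparison after inverting $2$ effective. For Witt-sheaf cohomology, it yields a bound which does not depend on the degree, cf.~Section~\ref{sec:consequences}.

\begin{corollary}
  \label{cor:witt}
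  In the situation of Theorem~\ref{thm:main}, the suitably normalized signature defines homomorphisms
  \[
  \HH^p_G(X,{\bf W}(\sL))\to\HH^p(\ReR[G\backslash X],\Z(\sL))
  \]
  whose kernels and cokernels are killed by $2^{n+2}$, for all $p\geq0$.
\end{corollary}

\subsection{A vanishing line, and classes with prescribed real part}

The proof has an algebraic and a topological half. The algebraic half works over any field $k$ of characteristic $0$. Call a cycle module $M$ over $k$ \emph{bounded} if $M_j(F)=0$ whenever $j>\op{trdeg}_kF$. The following is a special case of Theorem~\ref{thm:vanishing}.

\begin{theorem}
  \label{thm:intro-vanishing}
  Let $G$ be a linear algebraic group over $k$ with a faithful representation of dimension $d$, and let $M$ be a bounded cycle module. Then $A^p(\Bet G,M_q)=0$ for $q>p+d$.
\end{theorem}

Over $\C$, this says in particular that every class in $\HH^i({\rm B}G,\Z/\ell)$ has coniveau at least $(i-d)/2$. Over $\R$, we apply it to the kernel and cokernel of multiplication by $\rho=(-1)$ on Galois cohomology. This proves injectivity of $\cycb$ in the asserted range. It proves surjectivity only for $q>p+n+1$, which misses the conjectured bound by one.

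The topological half closes this gap, and gains one further step modulo $2$. From a class of degree $p$ on the real points, we construct a ${\rm C}_2$-equivariant class of degree $2p+n$ on the complex points whose restriction to the real points has the given class as leading term, cf.~Proposition~\ref{prop:lift}. The injectivity already established then forces this class to have coniveau $\geq p$.

\subsection{Relation to earlier work}

For varieties without group action, ranges of the form $q\geq p+n$ were obtained for cellular varieties in \cite[Theorem~5.7]{4real}, and for linear varieties by Hennig \cite{hennig}. Our passage from $\cycb$ to $\cyc$ follows the descending induction in those papers, and the deduction of exponents is as in \cite{lerbet,hennig}. Surjectivity of $\HH^0(Y,\sH^{\dim Y})\to\HH^0(Y(\R),\F_2)$ is due to Krasnov \cite{krasnov} and van Hamel \cite[Theorem~2.8]{vanhamel}, and Benoist and Wittenberg gave a canonical section \cite[Remark~1.6(ii)]{BW}. Using this section, Benoist and Lerbet \cite{BL} recently proved that the cokernel of the real cycle class map of $Y$ is killed by $2^{\dim Y-q}$. For trivial $G$, Theorem~\ref{thm:main} adds nothing to these results. Applied to approximations of a stack, however, the bounds in terms of $\dim Y$ involve the dimension of the approximation.

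Proposition~\ref{prop:lift} is a version for stacks of the Gysin map from the real locus which underlies these results on surjectivity. It is combined here with Steenrod's external square and with an Euler class as in the Becker--Gottlieb transfer. On the algebraic side, stratifying representations by stabilizers is a standard tool, cf.~\cite{RojasVistoli} for Chow rings and \cite{guillot} for cycle modules. It also underlies the regularity theorems of Symonds \cite{symonds} and Totaro \cite{totaro}. We are not aware of an earlier statement of the vanishing line.

One case remains open: we do not know whether the integral map $\cyc$ is always surjective for $q=p+n$. Theorem~\ref{thm:main} only shows that its cokernel is killed by $2$ there.

\subsection*{Structure of the paper}

Section~\ref{sec:prelims} introduces the level of an action, which treats the three cases of Theorem~\ref{thm:main} uniformly, and collects the results we quote. The vanishing line is proved in Section~\ref{sec:vanishing}, and the topological construction is carried out in Section~\ref{sec:lifting}. These two sections are independent of each other. They are combined in Section~\ref{sec:range} to prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:sharp} and further examples.

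\section{Preliminaries on actions and cycle class maps}
\label{sec:prelims}

In this section we fix notation and state the facts about cycle modules and signatures on which the proofs rely.

\subsection{Varieties with action and their level}

\begin{convention}
  All fields have characteristic $0$. A variety is a reduced quasi-projective scheme over a field. Groups are linear algebraic, not necessarily connected or reductive, and actions on varieties are linearized. A homogeneous space is a non-empty smooth variety with action which is geometrically a single orbit; it need not have a rational point.
\end{convention}

An \emph{approximation of codimension $\geq c$} for $G$ is an invariant open subset $U$ of a representation, with complement of codimension $\geq c$, which is a $G$-torsor over a quasi-projective variety. Approximations exist for every $c$. For $G\acts X$ we write
\[
X_U=G\backslash(U\times X).
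\]
This is again a variety, cf.~\cite{EG}. If $G$ is defined over $k$ and $X$ over an extension $F/k$, we use $G_F$ and $U_F$ without changing the notation.

\begin{definition}
  An equivariant vector bundle $E$ on $G\acts X$ is \emph{effective} if, for every geometric point $x$, every element $g\neq1$ of finite order in the stabilizer $G_x$ acts non-trivially on the fiber $E_x$.
\end{definition}

Elements of finite order act semisimply. We will use this in the following form.

\begin{lemma}
  \label{lem:graded}
  Let an effective bundle be filtered by equivariant subbundles. Omit from the associated graded bundle any summands on which all stabilizers act trivially. Then the remaining bundle is effective.\qed
\end{lemma}

Let $X$ be smooth and let $N\subset G$ be a closed normal subgroup acting properly on $X$. The stabilizers in $N$ are finite, so the Lie algebra $\mathfrak{n}$ defines a $G$-equivariant subbundle $\mathfrak{n}\otimes\mathcal{O}_X\subset T_X$.

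\begin{definition}
  \label{def:level}
  A smooth equidimensional variety with action $G\acts X$ \emph{has level $n$} if there is a closed normal subgroup $N\subset G$, acting properly on $X$, such that
  \[
  \sT=T_X/(\mathfrak{n}\otimes\mathcal{O}_X)
  \]
  is effective of rank $n$.
\end{definition}

\begin{lemma}
  \label{lem:level}
  Let $G\acts X$ be smooth and equidimensional.
  \begin{enumerate}[label=(\alph*)]
  \item If $V$ is a faithful representation, then $G\acts X\times V$ has level $\dim X+\dim V$.
  \item If $X$ is geometrically connected and the action is faithful, then it has level $\dim X$.
  \item If the action is proper and generically free, then it has level $\dim X-\dim G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In (a), take $N=1$ and note that $V$ is a summand of the tangent bundle. For the other parts, work over an algebraically closed field and let $g\in G_x$ have finite order. The fixed locus $X^g$ is smooth, with tangent space $(T_xX)^g$ at $x$.

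  In (b), take $N=1$. If $g$ acts trivially on $T_xX$, then $X^g=X$, so $g=1$.

  In (c), take $N=G$. If $g$ acts trivially on $T_xX/\mathfrak{g}x$, then $T_xX=\mathfrak{g}x+T_x(X^g)$. Hence $G\times X^g\to X$ is smooth at $(1,x)$, and all points of some non-empty open set are fixed by a conjugate of $g$. Again $g=1$.
\end{proof}

\subsection{Cycle modules}
\label{sec:cycle-modules}

Let $M$ be a cycle module over $k$ in the sense of Rost \cite{rost}, and let $Y$ be an equidimensional variety over a finitely generated extension of $k$. We denote by $A^p(Y,M_q)$ the cohomology of the cycle complex
\[
C^p(Y,M_q)=\bigoplus_{y\in Y^{(p)}}M_{q-p}(\kappa(y)).
\]
The following properties are in \cite[\S\S5, 6, 8]{rost}, or are immediate from the definition.
\begin{itemize}
\item A closed subvariety $Z\subset Y$ of pure codimension $c$ gives an exact sequence
  \[
  A^{p-c}(Z,M_{q-c})\to A^p(Y,M_q)\to A^p(Y\setminus Z,M_q)\to A^{p-c+1}(Z,M_{q-c}).
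  \]
\item Pullback along a vector bundle, or a torsor under a vector bundle, is an isomorphism.
\item If $Y\to B$ is flat and $B$ is integral, the groups of the generic fiber are the colimit of the groups of $Y|_{B'}$ over the non-empty open subsets $B'\subset B$.
\item Kernels, images and cokernels of morphisms of cycle modules are cycle modules, and short exact sequences induce long exact sequences.
\item If $Y$ is smooth, $A^p(Y,M_q)$ is the Zariski cohomology of the sheaf $A^0(-,M_q)$.
\end{itemize}
Equivariant groups are defined by $A^p_G(X,M_q)=A^p(X_U,M_q)$, for any approximation $U$ of codimension $\geq p+2$. They are independent of $U$ by the first two properties. For $X$ a point we write $A^p(\Bet G,M_q)$.

\subsection{Real cycle class maps}
\label{sec:cycle-class}

Let $Y$ be a smooth real variety with a line bundle $\sL$, and let $\iota\colon Y(\R)\to Y$ be the natural map to the Zariski space. Write $\sH^q$ for the Zariski sheaf associated with $\HH^q_\et(-,\Z/2)$. It is the sheaf attached to the cycle module of mod $2$ Galois cohomology, and $\bI^q/\bI^{q+1}\cong{\bf K}^{\rm M}_q/2\cong\sH^q$ by the Milnor conjectures \cite{voevodsky,OVV}. We use the following facts.

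\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For a locally constant sheaf $\mathcal{A}$ on $Y(\R)$, we have ${\rm R}^j\iota_*\mathcal{A}=0$ for $j>0$. In particular, $\HH^p(Y,\iota_*\mathcal{A})=\HH^p(Y(\R),\mathcal{A})$, cf.~\cite[Theorem~19.2]{scheiderer} and \cite[\S3]{4real}.
\item\label{R2} The normalized signatures give a morphism of short exact sequences
  \[
  \xymatrix{
    0\ar[r]&\bI^{q+1}(\sL)\ar[r]\ar[d]_{{\rm sgn}/2^{q+1}}&\bI^q(\sL)\ar[r]\ar[d]^{{\rm sgn}/2^q}&\sH^q\ar[r]\ar[d]&0\\
    0\ar[r]&\iota_*\Z(\sL)\ar[r]_2&\iota_*\Z(\sL)\ar[r]&\iota_*\F_2\ar[r]&0.
  }
  \]
  The right vertical map evaluates a class at real points, using $\HH^q(\R,\Z/2)=\F_2\cdot\rho^q$. The maps induced on cohomology are $\cyc$ and $\cycb$. They are compatible with the transition maps $2\colon\bI^q\to\bI^{q+1}$ and $\rho\colon\sH^q\to\sH^{q+1}$, respectively.
\item\label{R3} For $q>\dim Y$, both $\cyc$ and $\cycb$ are bijective in all degrees, cf.~\cite{CTP}, \cite[Corollary~8.11]{jacobson} and \cite[Theorem~3.12]{4real}.
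\end{enumerate}

The equivariant maps in degree $p$ are by definition these maps for $Y=X_U$, where $U$ has codimension $\geq p+2$. Source and target are independent of $U$, and the maps are compatible with pullbacks and products, cf.~\cite[\S9]{MMW}. This is the only description of the cohomology of $\ReR[G\backslash X]$ needed for Theorem~\ref{thm:main}. For a representation $V$, the projection $(X\times V)_U\to X_U$ is a vector bundle. Thus the cycle class maps for $X$ and for $X\times V$ are isomorphic.

\section{A vanishing line for equivariant cohomology}
\label{sec:vanishing}

In this section, $G$ is a group over a field $k$, and $M$ is a bounded cycle module over $k$. Our aim is the following result. By Lemma~\ref{lem:level}(a) and homotopy invariance, it contains Theorem~\ref{thm:intro-vanishing}.

\begin{theorem}
  \label{thm:vanishing}
  If $G\acts X$ has level $n$, then $A^p_G(X,M_q)=0$ for $q>p+n$.
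\end{theorem}

We reduce to homogeneous spaces over function fields, and then shrink the stabilizers by passing to non-zero vectors in an effective bundle. The difference $q-p$ is unchanged by both operations. Each gain in transcendence degree will be paid for by a drop in the rank of the bundle.

\subsection{Reduction to homogeneous spaces}

\begin{lemma}
  \label{lem:devissage}
  Let $F/k$ be finitely generated, let $G\acts X$ be smooth and equidimensional over $F$, and assume $A^p_G(X,M_q)\neq0$. Then there are
  \begin{itemize}
  \item a smooth invariant locally closed subvariety $Z\subset X$ of pure codimension $c$, and
  \item a smooth invariant surjection $Z\to B$ onto a smooth integral $F$-variety, whose geometric fibers are orbits,
  \end{itemize}
  such that the generic fiber $Y$, a homogeneous space over $F(B)$, satisfies $A^{p-c}_G(Y,M_{q-c})\neq0$.
\end{lemma}

\begin{proof}
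  Fix an approximation $U$ of codimension $\geq p+2$ and a non-zero class $\alpha\in A^p(X_U,M_q)$. For a closed invariant subvariety $S\subset X$, let $C_S\subset C^*(X_U,M_q)$ be the subcomplex given by the points of $S_U$. Choose $S$ minimal such that $\alpha$ lifts to a class $\tilde\alpha\in\HH^p(C_S)$. Then $S\neq\emptyset$.

  By Rosenlicht's theorem \cite{rosenlicht}, a dense invariant open subset of $S$ has a geometric quotient. By generic smoothness, we obtain a non-empty invariant open subset $Z\subset S$ and a morphism $Z\to B$ of the stated kind. The quotient complex $C_S/C_{S\setminus Z}$ is $C^{*-c}(Z_U,M_{q-c})$, and $Y_U$ is the generic fiber of $Z_U\to B$.

  Suppose that $\tilde\alpha$ has image zero in $A^{p-c}(Y_U,M_{q-c})$. After shrinking $B$, its image in $A^{p-c}(Z_U,M_{q-c})$ is zero. Then $\tilde\alpha$ comes from $\HH^p(C_{S\setminus Z})$, contradicting the minimality of $S$.
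\end{proof}

\subsection{Homogeneous spaces with an effective bundle}

We first treat the case in which the zero bundle is effective.

\begin{lemma}
  \label{lem:unipotent}
  Let $Y$ be a homogeneous space over a finitely generated extension $F/k$, and assume that its geometric stabilizers are torsion-free. Then $A^0_G(Y,M_q)\cong M_q(F)$, and $A^p_G(Y,M_q)=0$ for $p>0$.
\end{lemma}

\begin{proof}
  A non-trivial reductive group over an algebraically closed field, connected or not, contains non-trivial elements of finite order. By the Levi decomposition, the stabilizers are therefore unipotent.

  Thus $[G\backslash Y]$ is a gerbe over $F$ with unipotent band. It is well known that such a gerbe has an $F$-point, cf.~\cite[\S4]{borovoi}; we recall the argument. If the band is non-trivial, rigidify along its center. The resulting gerbe has an $F$-point by induction on the dimension of the band. The fiber over this point is a gerbe banded by a vector group, and it has an $F$-point because $\HH^2(F,\mathbb{G}_{\rm a})=0$.

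  An $F$-point of $[G\backslash Y]$ consists of a $G$-torsor $P$ over $F$ and an equivariant map $P\to Y$. This map is a torsor under the automorphism group of the point, a unipotent $F$-group. Hence $P_U\to Y_U$ is a tower of $\mathbb{G}_{\rm a}$-torsors, and $A^p(Y_U,M_q)\cong A^p(P_U,M_q)$. Finally, $P_U$ is the twist of $U$ by $P$. It is an open subset of an affine space over $F$ with complement of codimension $\geq p+2$, so $A^p(P_U,M_q)\cong A^p(\op{Spec}F,M_q)$.
\end{proof}

\begin{proposition}
  \label{prop:homogeneous}
  Let $F/k$ be finitely generated of transcendence degree $t$. Let $Y$ be a homogeneous space over $F$ which carries an effective bundle $E$ of rank $r$. Then $A^p_G(Y,M_q)=0$ for $q>p+t+r$.
\end{proposition}

\begin{proof}
  We use induction on $r$, for all $F$ and $Y$ at once, and for fixed $r$ induction on $p$. The case $r=0$ follows from Lemma~\ref{lem:unipotent}, because $M$ is bounded.

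  Let $r>0$ and $q>p+t+r$. Write $\pi\colon E^\times\to Y$ for the complement of the zero section. Localization and homotopy invariance give an exact sequence
  \[
  A^{p-r}_G(Y,M_{q-r})\to A^p_G(Y,M_q)\to A^p_G(E^\times,M_q).
  \]
  The left group vanishes, trivially if $p<r$ and by induction on $p$ otherwise. Suppose that the right group is non-zero. Lemma~\ref{lem:devissage} provides $Z\subset E^\times$ of codimension $c$ and $Z\to B$, with generic fiber $Y'$ satisfying $A^{p-c}_G(Y',M_{q-c})\neq0$. Put $b=\dim B$. We claim that $Z$ carries an effective bundle $E'$ of rank $r'$ with
  \[
  r'<r\qquad\textrm{and}\qquad b+r'\leq r.
  \]
  Granting this, restrict $E'$ to $Y'$. The field $F(B)$ has transcendence degree $t+b$, and
  \[
  (q-c)-(p-c)>t+r\geq(t+b)+r'.
  \]
  Induction on $r$ gives $A^{p-c}_G(Y',M_{q-c})=0$, a contradiction.

  To prove the claim, note that $\pi^*E|_Z$ is effective, since $G_z\subset G_{\pi(z)}$. If $b=0$, let $E'$ be its quotient by the line subbundle spanned by the tautological section. Stabilizers act trivially on this line, so $E'$ is effective by Lemma~\ref{lem:graded}. Its rank is $r-1$.

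  Now let $b>0$. At a geometric point $z$, the tangent space $T_zZ$ surjects onto that of $B$ with kernel $\mathfrak{g}z$, and $\mathfrak{g}z$ surjects onto $T_{\pi(z)}Y$. Thus $Z\to Y\times_FB$ is smooth. We obtain equivariant subbundles
  \[
  T_{Z/Y\times B}\subset T_{Z/Y}\subset T_{E^\times/Y}|_Z=\pi^*E|_Z.
  \]
  The middle quotient $T_{Z/Y}/T_{Z/Y\times B}$ is the pullback of $T_B$. It has rank $b$, and stabilizers act trivially on it. By Lemma~\ref{lem:graded}, the bundle
  \[
  E'=T_{Z/Y\times B}\oplus\left(\pi^*E|_Z/T_{Z/Y}\right)
  \]
  is effective. Its rank is $r-b$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
  Suppose that $A^p_G(X,M_q)\neq0$. Choose $Z\to B$, $Y$ and $c$ as in Lemma~\ref{lem:devissage}, with $F=k$, and put $b=\dim B$. The subbundles
  \[
  \mathfrak{n}\otimes\mathcal{O}_Z\subset T_{Z/B}\subset T_Z\subset T_X|_Z
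  \]
  filter the effective bundle $\sT|_Z$. Omitting the quotient $T_Z/T_{Z/B}$, which is the pullback of $T_B$, leaves an effective bundle of rank $n-b$. Since $k(B)$ has transcendence degree $b$ and $A^{p-c}_G(Y,M_{q-c})\neq0$, Proposition~\ref{prop:homogeneous} gives $q-p\leq b+(n-b)=n$.
\end{proof}

\begin{corollary}
  Let $k$ be algebraically closed, let $\ell$ be a prime, and let $G\acts X$ have level $n$. Then $\HH^p_G(X,\sH^q(\Z/\ell))=0$ for $q>p+n$. If $U$ has codimension $\geq i+2$, then every class in $\HH^i_\et(X_U,\Z/\ell)$ has coniveau at least $(i-n)/2$.
\end{corollary}

\begin{proof}
  Galois cohomology with $\Z/\ell$-coefficients is a bounded cycle module, because the cohomological dimension of a finitely generated extension of $k$ is at most its transcendence degree. For the second claim, the $s$-th graded piece of the coniveau filtration is a subquotient of $\HH^s(X_U,\sH^{i-s}(\Z/\ell))$ by \cite{BO}. This group vanishes if $i-2s>n$.
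\end{proof}

\section{Lifting classes from the real points}
\label{sec:lifting}

This section is purely topological. All cohomology has coefficients in $\F_2$, and $\HH^*_{\Ct}$ denotes Borel cohomology, with $\HH^*_{\Ct}({\rm pt})=\F_2[\rho]$.

\subsection{Recollections on manifolds with involution}

Manifolds are smooth, without boundary and of bounded dimension, but need not be compact or equidimensional. If $\Ct$ acts trivially on a manifold $\Phi$, then $\HH^*_{\Ct}(\Phi)=\HH^*(\Phi)[\rho]$. We say that an element of $\HH^*(\Phi)[\rho^{\pm1}]$ has \emph{order $\geq j$} if it lies in $\HH^{\geq j}(\Phi)[\rho^{\pm1}]$.

An equivariant real vector bundle on $\Phi$ splits into eigenbundles $D=D_+\oplus D_-$, and its mod $2$ Euler class is $e(D)=e(D_+)e(D_-)$. The first factor has order $\geq\op{rk}D_+$. The second factor is $\sum_iw_i(D_-)\rho^{\op{rk}D_--i}$, which is a power of $\rho$ up to terms of positive order. In particular it is invertible in $\HH^*(\Phi)[\rho^{\pm1}]$.

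A proper equivariant map $f\colon R\to S$ of $\Ct$-manifolds has a Gysin map $f_!$ in Borel cohomology, which raises degrees by the rank of the virtual normal bundle $\nu_f=f^*TS-TR$. Let $\nu_R$ and $\nu_S$ be the normal bundles of the fixed loci. After inverting $\rho$, we have the localization formula
\begin{equation}
  \label{eq:localization}
  (f_!a)|_{S^{\Ct}}=e(\nu_S)\cdot(f^{\Ct})_!\left(\frac{a|_{R^{\Ct}}}{e(\nu_R)}\right).
\end{equation}
Indeed, restriction along $j\colon R^{\Ct}\to R$ is bijective after inverting $\rho$, cf.~\cite[Chapter~3]{AP}. Since $j^*j_!$ is multiplication by $e(\nu_R)$, we get $a=j_!(j^*a/e(\nu_R))$. The formula then follows from functoriality of Gysin maps.

For $\xi\in\HH^p(R)$, Steenrod's external square is a class in $\HH^{2p}_{\Ct}(R\times R)$, where $\Ct$ exchanges the factors. Pulling it back along the graph of the involution gives a class ${\rm Nm}(\xi)\in\HH^{2p}_{\Ct}(R)$. By the construction of the Steenrod squares,
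\begin{equation}
  \label{eq:norm}
  {\rm Nm}(\xi)|_{R^{\Ct}}=\sum_{i=0}^p{\rm Sq}^i\left(\xi|_{R^{\Ct}}\right)\rho^{p-i}.
\end{equation}

Finally, we need the theory of maximal compact subgroups in the following form, cf.~\cite{abels} and \cite[Theorem~4.3]{lueck}. In a Lie group $L$ with finitely many components, every compact subgroup lies in a maximal compact subgroup $K$, and the fixed locus of every compact subgroup on $K\backslash L$ is contractible.

\subsection{Construction of the lift}

\begin{proposition}
  \label{prop:lift}
  Let $G\acts X$ be a real variety with action of level $n$, and let $U$ be an approximation of codimension $\geq p+3$. For every $\xi\in\HH^p(X_U(\R))$ there is a class $\alpha\in\HH^{2p+n}_{\Ct}(X_U(\C))$ such that
  \[
  \alpha|_{X_U(\R)}=\xi\rho^{p+n}+(\textrm{terms of order }\geq p+1).
  \]
\end{proposition}

\begin{proof}
  Let $N$ and $\sT$ be as in Definition~\ref{def:level}. The Lie group $\Gamma=G(\C)\rtimes\Ct$ acts on $X(\C)$ and $U(\C)$, and the elements outside $G(\C)$ act antiholomorphically.

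  \emph{Step 1: passing to a group which acts properly.}
  Choose a maximal compact subgroup of $\Gamma/N(\C)$ containing complex conjugation. Let $\Lambda\subset\Gamma$ be its preimage, and put $\Lambda_0=\Lambda\cap G(\C)$. Since $N(\C)$ acts properly on $X(\C)$ and is cocompact in $\Lambda$, the group $\Lambda$ acts properly on $X(\C)$. Consider the manifold
  \[
  S=\Lambda_0\backslash(U(\C)\times X(\C))
  \]
  with its action of $\Lambda/\Lambda_0=\Ct$. The projection $S\to X_U(\C)$ is an equivariant fiber bundle with contractible fiber $\Lambda_0\backslash G(\C)=\Lambda\backslash\Gamma$.

  If $(u,x)$ represents a real point of $X_U$, then a unique element of $\Gamma\setminus G(\C)$ fixes $(u,x)$. This element is an involution, because $G(\C)$ acts freely on $U(\C)$, and $\Ct$ acts on the fiber $\Lambda\backslash\Gamma$ through it. Hence $S^{\Ct}\to X_U(\R)$ is also a fiber bundle with contractible fibers. We may therefore replace $X_U(\C)$ by $S$ and $X_U(\R)$ by $S^{\Ct}$.

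  \emph{Step 2: a proper map to $S$.}
  Let $J$ be the set of involutions in $\Lambda\setminus\Lambda_0$, and let $\mathfrak{l}$ be the Lie algebra of $\Lambda$. For a representation $A$ of $\tau\in J$, write $A^{\tau=-1}$ for its $(-1)$-eigenspace. As the fixed locus of inversion on $\Lambda\setminus\Lambda_0$, the set $J$ is a closed submanifold, with $T_\tau J=\mathfrak{l}^{\tau=-1}$. This is also the tangent space of the $\Lambda_0$-conjugacy class of $\tau$, so these classes are open and closed in $J$. Define
  \[
  R=\Lambda_0\backslash\left\{(\tau,u,x)\in J\times U(\C)\times X(\C)\mid\tau x=x\right\}
  \cong\bigsqcup_{[\tau]}\Lambda_0^\tau\backslash\left(U(\C)\times X(\C)^\tau\right).
  \]
  Here $\Lambda$ acts on $J$ by conjugation, $[\tau]$ runs through the $\Lambda_0$-conjugacy classes, and $\Lambda_0^\tau$ is the centralizer. Then $R$ is a $\Ct$-manifold. Forgetting $\tau$ gives an equivariant map $f\colon R\to S$, which is proper because $\Lambda$ acts properly on $X(\C)$.

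  The fiber of $\nu_f$ at $(\tau,u,x)$ is $(T_xX(\C))^{\tau=-1}-\mathfrak{l}^{\tau=-1}$. Let $D$ be the equivariant vector bundle on $R$ with fiber $(\mathfrak{l}/\mathfrak{n}_{\C})^{\tau=-1}$. Since $\sT_x=T_xX(\C)/\mathfrak{n}_{\C}$, we have an identity
  \begin{equation}
    \label{eq:virtual}
    (\nu_f+D)_{(\tau,u,x)}=\sT_x^{\tau=-1}
  \end{equation}
  of virtual representations of the stabilizer of $(\tau,u,x)$ in $\Lambda$. The involution $\tau$ is antilinear on the $n$-dimensional complex vector space $\sT_x$. Hence $\nu_f+D$ has rank $n$ on every component of $R$.

  \emph{Step 3: the fixed locus of $R$.}
  A point $(\tau,u,x)$ of $R$ is fixed if and only if there is an element $\sigma\in J$, necessarily unique, which fixes $u$ and $x$ and commutes with $\tau$. The group $\Ct$ then acts on the representations in \eqref{eq:virtual} through $\sigma$. Let $R_0\subset R^{\Ct}$ be the locus where $\sigma=\tau$. It is open and closed, because $(\sigma\tau)^2=1$ and $\Lambda$ has no elements of order two close to $1$. The map $f$ identifies $R_0$ with $S^{\Ct}$, and
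  \[
  R_0\cong\bigsqcup_{[\tau]}\Lambda_0^\tau\backslash\left(U(\C)^\tau\times X(\C)^\tau\right).
  \]
  Both $U(\C)^\tau$ and $U(\C)$ are complements of real algebraic subsets of codimension $\geq p+3$ in real vector spaces, so they are $(p+1)$-connected. Consequently $\HH^p(R)\to\HH^p(R_0)$ is bijective. Let $\tilde\xi\in\HH^p(R)$ be the class restricting to $\xi$, and put
  \[
  \alpha=f_!\left({\rm Nm}(\tilde\xi)\cdot e(D)\right)\in\HH^{2p+n}_{\Ct}(S).
  \]

  \emph{Step 4: restriction to the fixed locus of $S$.}
  Formula \eqref{eq:localization} expresses $\alpha|_{S^{\Ct}}$ as a locally finite sum over the connected components $\Phi$ of $R^{\Ct}$.

  On $R_0$, the map $f^{\Ct}$ is the identity and $\Ct$ acts by $-1$ on $D$. Thus $e(D)$, $e(\nu_R)$ and $e(\nu_S)$ are powers of $\rho$ up to terms of positive order. By \eqref{eq:norm}, the contribution of $R_0$ is $\xi$ times a power of $\rho$, up to terms of order $\geq p+1$. For degree reasons this power is $\rho^{p+n}$.

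  Now let $\Phi$ be a component not contained in $R_0$. On $\Phi$, the class ${\rm Nm}(\tilde\xi)$ has order $\geq p$, and $e(D)$ has order $\geq\op{rk}D_+$. The classes $e(\nu_R)^{-1}$ and $e(\nu_S)$ have order $\geq0$. The Gysin map of $\Phi\to S^{\Ct}$ is $\rho$-linear and shifts orders by the virtual rank of the $\sigma$-fixed part of $\nu_f$, which may be negative. Adding these up and using \eqref{eq:virtual}, the contribution of $\Phi$ has order at least
  \[
  p+\dim_{\R}\left\{w\in\sT_x\mid\sigma w=w,\ \tau w=-w\right\},
  \]
  where $(\tau,u,x)$ is any point of $\Phi$.

  The element $g=\sigma\tau\in G(\C)$ has order two and fixes $x$. As $\sT$ is effective, the $(-1)$-eigenspace of $g$ in $\sT_x$ is a non-zero complex subspace. It is stable under the antilinear involution $\sigma$, so it contains a vector $w\neq0$ with $\sigma w=w$. Then $\tau w=\sigma gw=-w$. Hence the contribution of $\Phi$ has order $\geq p+1$, which finishes the proof.
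\end{proof}

\section{The range of the real cycle class isomorphism}
\label{sec:range}

We now work over $\R$ and put the two preceding sections together. We first treat $\cycb$, and then pass to $\cyc$.

\subsection{The mod 2 cycle class map}

\begin{proposition}
  \label{prop:injective}
  If $G\acts X$ has level $n$, then $\cycb$ is injective on $\HH^p_G(X,\sH^q)$ for $q>p+n$.
\end{proposition}

\begin{proof}
  Let $M$ be the cycle module with $M_j(F)=\HH^j(F,\Z/2)$. Multiplication by $\rho$ is an endomorphism of $M$ of degree $1$. Its kernel $K$, image $Q$ and cokernel $C$ fit into exact sequences of cycle modules
  \[
  0\to K_j\to M_j\to Q_{j+1}\to0,\qquad 0\to Q_j\to M_j\to C_j\to0.
  \]
  For a finitely generated extension $F/\R$, put $F_{\C}=F\otimes_{\R}\C$. This quadratic \'etale algebra gives an exact sequence
  \[
  \HH^j(F_{\C},\Z/2)\to\HH^j(F,\Z/2)\xrightarrow{\rho}\HH^{j+1}(F,\Z/2)\to\HH^{j+1}(F_{\C},\Z/2).
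  \]
  So $K_j(F)$ is a quotient and $C_j(F)$ is a subgroup of $\HH^j(F_{\C},\Z/2)$, which vanishes for $j>\op{trdeg}_{\R}F$. Thus $K$ and $C$ are bounded.

  For $q>p+n$, Theorem~\ref{thm:vanishing} gives $A^p_G(X,K_q)=0$ and $A^{p-1}_G(X,C_{q+1})=0$. Therefore both maps in the factorization
  \[
  \rho\colon A^p_G(X,M_q)\to A^p_G(X,Q_{q+1})\to A^p_G(X,M_{q+1})
  \]
  are injective. Multiply by $\rho$ until the weight exceeds the dimension of a fixed $X_U$, and apply \ref{R3}.
\end{proof}

\begin{proposition}
  \label{prop:surjective}
  If $G\acts X$ has level $n$, then $\cycb\colon\HH^p_G(X,\sH^q)\to\HH^p(\ReR[G\backslash X],\F_2)$ is surjective for $q\geq p+n$.
\end{proposition}

\begin{proof}
  By multiplication with $\rho$, it suffices to treat $q=p+n$. Let $Y=X_U$ with $U$ of codimension $\geq p+3$. For Zariski open subsets $O\subset Y$ we have $\HH^*_\et(O,\Z/2)=\HH^*_{\Ct}(O(\C))$, cf.~\cite{cox}. The Leray spectral sequence over the Zariski space of $Y$ therefore has the form
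  \[
  E_2^{s,t}=\HH^s(Y,\sH^t)\Rightarrow\HH^{s+t}_{\Ct}(Y(\C)).
  \]
  Restriction maps it to the Leray spectral sequence for $\HH^*_{\Ct}(Y(\R))$. By \ref{R1}, the latter is the hypercohomology spectral sequence of the split complex $\bigoplus_{t\geq0}\iota_*\F_2[-t]$. It has $E_2^{s,t}=\HH^s(Y(\R))\rho^t$, it degenerates, and its filtration is the filtration by order. By \ref{R2}, the map on $E_2$-terms is $\cycb$.

  Let $0\neq\xi\in\HH^p(Y(\R))$, and choose $\alpha$ of degree $2p+n$ as in Proposition~\ref{prop:lift}. Let $s$ be maximal such that $\alpha$ lies in the $s$-th step of the Leray filtration. Since the restriction of $\alpha$ does not have order $\geq p+1$, we have $s\leq p$. The class of $\alpha$ in $E_\infty^{s,2p+n-s}$ is represented by a non-zero permanent cycle
  \[
  a\in\HH^s(Y,\sH^{2p+n-s}),
  \]
  and $\cycb(a)$ is the coefficient of $\rho^{2p+n-s}$ in $\alpha|_{Y(\R)}$.

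  If $s<p$, this coefficient is zero. But then $2p+n-s>s+n$, so $a=0$ by Proposition~\ref{prop:injective}, a contradiction. Hence $s=p$ and $\cycb(a)=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
  In cases (b) and (c), the action has level $n$ by Lemma~\ref{lem:level}, so Propositions~\ref{prop:injective} and \ref{prop:surjective} apply.

  In case (a), let $G'\subset G$ be a closed subgroup of finite odd index with a faithful representation $V$ of dimension $d$. The action $G'\acts X\times V$ has level $n$. By homotopy invariance, the claim holds for $G'\acts X$. The morphism $G'\backslash(U\times X)\to G\backslash(U\times X)$ is finite \'etale of odd degree. Pullback and transfer along it commute with $\rho$, and they exhibit $\HH^p_G(X,\sH^*)$ as a direct summand of the graded $\F_2[\rho]$-module $\HH^p_{G'}(X,\sH^*)$. By \ref{R3}, the map $\cycb$ is identified with the map to the colimit along multiplication by $\rho$. Its injectivity or surjectivity in a given weight therefore passes to direct summands.
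\end{proof}

\subsection{The integral cycle class map}

\begin{proof}[Proof of Theorem~\ref{thm:main} i) and iii)]
  Let $Y=X_U$ with $U$ of codimension $\geq p+3$. We omit $\sL$, as well as the spaces $Y$ and $Y(\R)$, from the notation. By \ref{R1} and \ref{R2}, there is a commutative diagram with exact rows
  \[
  \xymatrix@C=14pt{
    \HH^{p-1}(\sH^q)\ar[r]\ar[d]_{c_1}&\HH^p(\bI^{q+1})\ar[r]\ar[d]_{c_2}&\HH^p(\bI^q)\ar[r]\ar[d]_{c_3}&\HH^p(\sH^q)\ar[r]\ar[d]_{c_4}&\HH^{p+1}(\bI^{q+1})\ar[d]_{c_5}\\
    \HH^{p-1}(\F_2)\ar[r]&\HH^p(\Z)\ar[r]_2&\HH^p(\Z)\ar[r]&\HH^p(\F_2)\ar[r]&\HH^{p+1}(\Z).
  }
  \]
  Let $q>p+n$. By part ii), the maps $c_1$ and $c_4$ are bijective. If $c_2$ is injective, so is $c_3$. Descending induction on $q$, starting from \ref{R3}, shows that $\cyc$ is injective for $q>p+n$.

  This holds for every $p$. In particular $c_5$ is injective, since $q+1>(p+1)+n$. Hence $c_3$ is surjective if $c_2$ is, and a second descending induction proves i).

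  For iii), put $s=p+n+1-q$. Let $m\colon\bI^q\to\bI^{q+s}$ be multiplication by $2^s$, and let $j\colon\bI^{q+s}\to\bI^q$ be the inclusion. On $\HH^p$ we have
  \[
  \cyc\circ m=\cyc,\qquad\cyc\circ j=2^s\cyc,\qquad j\circ m=2^s,
  \]
  and $\cyc$ is bijective on $\HH^p(\bI^{q+s})$ by i). If $\cyc(a)=0$, then $m(a)=0$, and so $2^sa=0$. The second identity shows that the image of $\cyc$ contains $2^s\HH^p(\Z)$.
\end{proof}

\subsection{Consequences}
\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:witt}]
  For $p=0$, apply Theorem~\ref{thm:main} iii) with $q=0$. Let $p\geq1$. The cycle complex shows that $\HH^i_G(X,\sH^j)=0$ for $i>j$. Hence $\bI^{j+1}\subset\bI^j$ induces an isomorphism on $\HH^p$ for $j\leq p-2$, and
  \[
  \HH^p_G(X,\bI^{p-1}(\sL))\cong\HH^p_G(X,{\bf W}(\sL)).
  \]
  Use $\cyc$ on the left-hand side, and apply Theorem~\ref{thm:main} iii) with $q=p-1$.
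\end{proof}

The group $\HH^0(\Bet G,\sH^q)$ is the group $\op{Inv}^q(G,\Z/2)$ of cohomological invariants of degree $q$, by Totaro's appendix to the first part of \cite{GMS}. The components of $\ReR\Bet G$ are indexed by $\HH^1(\R,G)$, cf.~\cite[\S8]{MMW}. The case $p=0$ of Theorem~\ref{thm:main} ii) thus gives an analogue for torsors of the theorem of Krasnov and van Hamel.

\begin{corollary}
  Let $G$ be a real linear algebraic group with a faithful representation of dimension $d$. Evaluation on real torsors
  \[
  \op{Inv}^q(G,\Z/2)\to\op{Map}(\HH^1(\R,G),\F_2)
  \]
  is surjective for $q=d$ and bijective for $q>d$.\qed
\end{corollary}

\section{Examples}
\label{sec:examples}

We prove Theorem~\ref{thm:sharp}, and then illustrate the possible choices of $n$ in Theorem~\ref{thm:main}.

\subsection{Optimality of the range}
\label{sec:optimality}

We recall the cohomology of $\Bet\mu_2^d$ over $k=\R$ or $\C$. Let $a_i$ be the universal square class of the $i$-th factor and $\sL_i$ the corresponding line bundle. Put $u_i=(a_i)\in\HH^0(\sH^1)$ and $v_i=c_1(\sL_i)\in\HH^1(\sH^1)$. The space $\Bet\mu_2$ is approximated by the complement of the zero section of $\mathcal{O}(-2)$ on a projective space, and the first Chern class of this bundle vanishes modulo $2$. By localization and the projective bundle formula, $\HH^*(\Bet\mu_2^d,\sH^*)$ is a free $\HH^*(k,\Z/2)$-module on the monomials
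\begin{equation}
  \label{eq:basis}
  v_1^{m_1}\cdots v_d^{m_d}\prod_{i\in I}u_i,\qquad m_i\geq0,\quad I\subset\{1,\dots,d\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  We begin with ii). The real realization of $\Bet\mu_2^d$ consists of copies of $(\R\mathbb{P}^\infty)^d$ indexed by $\epsilon\in\F_2^d$. The map $\cycb$ sends $\rho$ to $1$, $u_i$ to the function $\epsilon_i$, and $v_i$ to $x_i=w_1(\sL_i(\R))$. By \eqref{eq:basis}, its image in bidegree $(p,q)$ consists of the homogeneous polynomials of degree $p$ in the $x_i$ whose coefficients are polynomial functions of $\epsilon$ of degree $\leq q-p$.

  The function $\delta=\epsilon_1\cdots\epsilon_d$ is not given by a polynomial of degree $<d$. So $\delta x_1^p$ is not in the image of $\cycb$ for $q=p+d-1$. View $\delta$ as a function with values in $\{0,1\}\subset\Z$. Then $\delta x_1^p$ is the reduction of the twisted integral class $\delta\,e(\sL_1(\R))^p$. This class is therefore not in the image of $\cyc$ for $\sL=\sL_1^{\otimes p}$.

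  For i), let $G_0={\rm R}_{\C/\R}\mu_2$. It acts faithfully on the plane $V_0={\rm R}_{\C/\R}\mathbb{A}^1$ and preserves the quadratic form $\op{Re}(z^2)$. This defines a form $\phi$ of rank two on $\Bet G_0$. Let $\lambda$ be the rank one form given by its signed discriminant, and put
  \[
  \theta=\langle1\rangle-\lambda-\phi\in\HH^0(\Bet G_0,{\bf W}).
  \]
  A $G_0$-torsor over a field $F/\R$ is given by a unit $s+{\rm i}t$ of $F\otimes_{\R}\C$, and the corresponding form is $\phi=sx^2-2txy-sy^2$. With $m=s^2+t^2$, we get $\lambda=\langle m\rangle$ and $\phi\cong\langle b,-bm\rangle$ for some $b\in F^\times$. Hence $\theta=\langle1,-b\rangle\langle1,-m\rangle$ over $F$.

  Applied to the generic point of an approximation, this shows that $\theta$ is a section of $\bI^2$. Applied to $F=\R$, where $m>0$, it shows that $\cyc(\theta)=0$. Over $\C$ we have $G_0\cong\mu_2^2$, $\phi\cong\langle a_1,a_2\rangle$ and $\lambda\cong\langle a_1a_2\rangle$, so $\theta$ reduces to $u_1u_2$.

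  On $G=G_0\times\mu_2^{d-2}$, let $a_3,\dots,a_d$ be the square classes of the remaining factors. Let $e\in\HH^1(\Bet G,\bI^1(\det V_0))$ be the Euler class of the line bundle $\det V_0$. Consider
  \[
  \Theta=e^p\cdot\theta\cdot\prod_{i=3}^d\langle1,-a_i\rangle\in\HH^p\left(\Bet G,\bI^{p+d}\left((\det V_0)^{\otimes p}\right)\right).
  \]
  By multiplicativity $\cyc(\Theta)=0$, and so the reduction $\overline{\Theta}$ lies in the kernel of $\cycb$. Over $\C$, the class $\overline{\Theta}$ becomes $(v_1+v_2)^pu_1\cdots u_d$, which is non-zero by \eqref{eq:basis}. Thus both $\Theta$ and $\overline{\Theta}$ are non-zero.
\end{proof}

\subsection{Finite groups, moduli of curves and essential dimension}

\begin{example}
  \label{ex:finite}
  Let $G$ be a constant finite group. By the theorem of Karpenko and Merkurjev \cite{KM}, the smallest dimension of a faithful real representation of a Sylow $2$-subgroup is the essential $2$-dimension $\op{ed}_{\R}(G;2)$. Hence the real cycle class map of $\Bet G$ is bijective for $q>p+\op{ed}_{\R}(G;2)$. For the symmetric group on $m$ letters, the range is $q>p+\lfloor m/2\rfloor$. For groups of odd order it is $q>p$.
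\end{example}

\begin{example}
  For $g\geq3$, the moduli stacks $\mathcal{M}_g$ and $\overline{\mathcal{M}}_g$ are quotients of smooth varieties of tricanonically embedded curves by proper, generically free actions of a projective linear group. By case (c), their real cycle class maps are bijective for $q>p+3g-3$.
\end{example}

\begin{example}
  For connected groups, the number $d$ cannot be replaced by the essential dimension. Let $G={\rm SL}_1(\mathbb{H})$ be the compact form of ${\rm SL}_2$. Then $\HH^1(F,G)=F^\times/\op{Nrd}(\mathbb{H}_F^\times)$, so $G$ has essential dimension $1$ and two real torsors. Cohomological invariants of degree $2$ of a simply connected semisimple group are constant, cf.~\cite[\S31]{KMRT}. Therefore $\cycb$, and hence $\cyc$, is not surjective for $(p,q)=(0,2)$, although $q>p+\op{ed}(G)$.
\end{example}

\end{document}
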